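\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mc}{\mathcal}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\GK}{\operatorname{GKdim}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}
\title{Nilpotency of the conformal vector and associated varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the conformal vector of a vertex operator algebra is not nilpotent in the $C_2$-algebra if there is a family of simple modules whose dimension is positive and equal to that of the associated variety. We deduce that a simple vertex operator algebra with associated variety of dimension at most one is lisse if and only if its conformal vector is nilpotent.
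\end{abstract}
\maketitle

\section{Introduction}
Let $V=\bigoplus_{N\geq0}V_N$ be a finitely strongly generated vertex operator algebra over $\C$, with $V_0=\C\mathbf 1$, conformal vector $\omega$ and central charge $c$. The quotient
\[
R_V=V/C_2(V),\qquad C_2(V)=\operatorname{span}\{a_{(-2)}b\mid a,b\in V\},
\]
is a graded Poisson algebra \cite{Zhu}, and $X_V=\operatorname{Specm}R_V$ is the \emph{associated variety} of $V$. One calls $V$ \emph{lisse} if $X_V$ is a point, and \emph{quasi-lisse} if $X_V$ has finitely many symplectic leaves. We write $\bar a$ for the class of $a$ in $R_V$.

The conformal vector has a strong influence on $X_V$. Arakawa, Jiang and Moreau \cite{AJM} used the Sugawara operators to show that the associated variety of $L_k(\mathfrak g)$ detects the simplicity of $V^k(\mathfrak g)$. For general $V$, Arakawa and Kawasetsu \cite{AK} proved that quasi-lisseness implies both the nilpotency of $\bar\omega$ and a modular linear differential equation for the character. It is natural to ask whether the single relation
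\begin{equation}\label{eq:null}
L_{-2}^s\mathbf 1\in C_2(V)\quad\text{for some }s
\end{equation}
conversely forces $V$ to be quasi-lisse. The relation between \eqref{eq:null} and modular equations was studied by Gaberdiel and Keller \cite{GK}. Beem and Rastelli \cite{BR} suggest that \eqref{eq:null} may always produce such an equation.

We answer this question for vertex operator algebras with sufficiently many modules. \emph{We do not answer it in general}; Subsection \ref{sub:remarks} says what is missing.

Let $A(V)$ be the Zhu algebra of $V$.

\begin{defn}
A \emph{family of simple modules of dimension $d$} is a prime ideal $P$ of $A(V)$ such that $A(V)/P$ satisfies a polynomial identity and has Gelfand--Kirillov dimension $d$. Its \emph{asymptotic cone} $X_P\subset X_V$ is the zero locus of the kernel of the natural surjection $R_V\to\gr(A(V)/P)$.
\end{defn}

For commutative $A(V)$, this is an irreducible $d$-dimensional subvariety of $\operatorname{Specm}A(V)$. One always has $d\leq\dim X_V$.

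\begin{theorem}\label{Th:main}
Let $P$ be a family of simple modules of dimension $\dim X_V\geq1$. Then $\bar\omega$ does not vanish identically on $X_P$. In particular, \eqref{eq:null} fails.
\end{theorem}

Neither simplicity nor self-duality of $V$ is assumed. The theorem comes from an estimate for the zeroth Poisson homology. Put
\[
h_V(L)=\sum_{N\leq L}\dim\bigl(R_V/\{R_V,R_V\}\bigr)_N .
\]
Since $h_V(L)=O(L^{\dim X_V})$, Theorem \ref{Th:main} follows from the next statement.

\begin{theorem}\label{Th:growth}
Let $P$ be a family of simple modules of dimension $d\geq1$ such that $\bar\omega$ vanishes on $X_P$. Then there is $\varepsilon>0$ such that $h_V(L)\geq\varepsilon L^{d+1}$ for all large $L$.
\end{theorem}

Here is the idea of the proof. The parameters of the family account for the exponent $d$. The remaining factor $L$ comes from differentiating the trace functions of the family with respect to the modulus of the torus. When $\bar\omega$ does not vanish on $X_P$, such derivatives can be imitated by multiplication by the conformal weight. When it vanishes, we show that they yield new functions, independent over the ring of modular forms. This uses the algebraic independence of $E_2,E_4,E_6$. The comparison with $h_V$ is the recursion argument of \cite{Zhu,AK}.

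We obtain the following consequences.

\begin{theorem}\label{Th:cor}
Assume that $\bar\omega$ is nilpotent.
\begin{enumerate}
\item If $h_V(L)=o(L^2)$, then for each $r$ there are only finitely many simple positive energy $V$-modules with top space of dimension $r$.
\item If $A(V)$ satisfies a polynomial identity and $\GK A(V)=\dim X_V$, then $V$ is lisse.
\item If $V$ is simple and $\dim X_V\leq1$, then $V$ is lisse.
\end{enumerate}
\end{theorem}

The equality of dimensions in (2) is predicted for every $V$ by Arakawa's conjecture that $\operatorname{Specm}\gr A(V)=X_V$. Part (3) uses the recent theorem of \cite{ZC} on finite-dimensional Zhu algebras.

Section \ref{sec:prelim} collects the facts we need on trace functions. Theorem \ref{Th:growth} is proved in Section \ref{sec:proof}, and Theorem \ref{Th:cor} in Section \ref{sec:cor}.

\section{Zhu algebras and trace functions}\label{sec:prelim}

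\subsection{Families of modules}
For $a\in V_\Delta$ write $Y(a,z)=\sum_n a_nz^{-n-\Delta}$ and $o(a)=a_0$. The images $A_N$ of $V_{\leq N}$ form an algebra filtration of $A=A(V)$, and there is a surjection of graded algebras $R_V\to\gr A$. In particular $A$ is finitely generated and Noetherian.

Let $P$ be a family of dimension $d$. By Posner's theorem, $A/P$ is an order in a central simple algebra over a field $F$, and $F$ is finitely generated of transcendence degree $d$ over $\C$ \cite[Chapter 13]{MR}. Choose a finite extension $K/F$ splitting this algebra. We get an absolutely irreducible representation
\[
\rho\colon A\longrightarrow\operatorname{End}_K(E),\qquad E=K^r,
\]
with kernel $P$, whose traces generate $F$. The central element $\omega$ acts by a scalar $\mathsf h\in K$.

By Zhu's construction there is a $V\otimes K$-module $M=\bigoplus_{n\geq0}M_n$, generated by $M_0=E$, with $L_0=\mathsf h+n$ on $M_n$. The spaces $M_n$ are finite-dimensional, as will be seen in Lemma \ref{lem:trace}. We put
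\[
F_v=\sum_{n\geq0}\tr_{M_n}o(v)\,q^n\in K[[q]],\qquad Z(v)=q^{\mathsf h-c/24}F_v .
\]
We are free to replace $K$ by a finite extension.

\subsection{Modular forms}
We normalize the Eisenstein series by $E_{2k}=-B_{2k}/(2k)!+O(q)$. Let $\mc M=\C[E_4,E_6]=\bigoplus_k\mc M_k$ be the ring of modular forms. The Serre derivative in weight $N$ is $\partial_N=q\frac d{dq}+NE_2$. On a function of weight $N$ we write
\[
\partial^j=\partial_{N+2j-2}\cdots\partial_{N+2}\partial_N .
\]
A \emph{modular operator in weight $N$} is an expression $\sum_jg_j\partial^j$ with $g_j\in\mc M_{w-2j}$ for some fixed $w$. The Dedekind function satisfies
\begin{equation}\label{eq:eta}
q\frac d{dq}\eta^2=-E_2\eta^2,\qquad \partial_2\partial_0\,\eta^2=-5E_4\eta^2 .
\end{equation}

\subsection{Zhu's recursion}
The fields $Y[a,z]=Y(e^{zL_0}a,e^z-1)=\sum_na[n]z^{-n-1}$ define on $V$ a second vertex operator algebra structure, isomorphic to the first. Denote its grading by $V=\bigoplus V_{[N]}$ and its Virasoro operators by $L[n]$. One has $V_{[N]}\subset V_{\leq N}$, and the projection $V_{[N]}\to V_N$ is bijective. For $v\in V_{[N]}$, we let $\bar v\in(R_V)_N$ be the class of this projection.

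For $a,b\in V$ and $v\in V_{[N]}$ we have \cite{Zhu,DLM}
\begin{align}
Z(a[0]b)&=0,\label{eq:z1}\\
Z(a[-2]b)&=-\sum_{k\geq2}(2k-1)E_{2k}\,Z(a[2k-2]b),\label{eq:z2}\\
Z(L[-2]v)&=\partial_NZ(v)+\sum_{k\geq2}E_{2k}\,Z(L[2k-2]v).\label{eq:z3}
\end{align}
These are identities of formal series, and their proofs are valid over $K$. Define the complex vector spaces
\[
\mc Z_L=\sum_{N\leq L}\mc M_{L-N}\,Z(V_{[N]}).
\]
By \eqref{eq:z3}, $\partial_L\mc Z_L\subset\mc Z_{L+2}$. Thus
\begin{equation}\label{eq:inZ}
g\,\partial^jZ(v)\in\mc Z_L\qquad\text{for }v\in V_{[N]},\ g\in\mc M_{L-N-2j}.
\end{equation}

\begin{lem}\label{lem:upper}
We have $\dim_\C\mc Z_L\leq(L+1)h_V(L)$.
\end{lem}
\begin{proof}
Choose a complement $U_N\subset V_{[N]}$ to the span of the elements $a[0]b$ and $a[-2]b$ of weight $N$. Its dimension is that of $(R_V/\{R_V,R_V\})_N$. Induction on $N$, using \eqref{eq:z1} and \eqref{eq:z2}, gives $\mc Z_L=\sum_N\mc M_{L-N}Z(U_N)$. Finally, $\dim\mc M_{L-N}\leq L+1$.
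\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{Main strategy}
Fix a family $P$ as in Theorem \ref{Th:growth}. By Lemma \ref{lem:upper}, it suffices to prove that
\begin{equation}\label{eq:goal}
\dim\mc Z_L+\dim\mc Z_{L+1}\geq\varepsilon L^{d+2}\qquad(L\gg0)
\end{equation}
for some $\varepsilon>0$.

We let the parameters of the family tend to infinity along a valuation. The leading terms of all trace functions then lie in one finite-dimensional space of $q$-series. We find, up to a constant factor, $L^d$ vectors whose trace functions have pairwise different sizes. To each of them we apply, again up to a constant factor, $L^2$ modular operators, and we prove that the results are linearly independent.

\subsection{Two technical lemmas}
In this paragraph $\mc U$ is any finite-dimensional subspace of $\C[[q]]$.

\begin{lem}\label{lem:mlde}
Let $\lambda\in\C$. There is an integer $N_0$ such that, for $N\geq N_0$ and $0\neq u\in\mc U$, no nonzero modular operator in weight $N$ annihilates $q^\lambda u$.
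\end{lem}
\begin{proof}
Let $J$ be the modular invariant. Adjoin $q^{1/12}$ and $q^\lambda$ to $\C((q))$, and give the resulting field the derivation $d/dJ$. Its field of constants is $\C$. Call an element \emph{$D$-finite} if it satisfies a nonzero linear differential equation over $\C(J)$. The $D$-finite elements form a ring.

By \eqref{eq:eta}, we have $\partial_{N+k}(\eta^{2N}G)=\eta^{2N}\partial_kG$. Moreover $q\,dJ/dq$ is a meromorphic modular form of weight $2$. Hence, if a nonzero modular operator in weight $N$ annihilates $q^\lambda u$, then $u$ belongs to
\[
\mc U_N=\{u\in\mc U\mid \eta^{-2N}q^\lambda u\text{ is $D$-finite}\}.
\]
The function $\eta^2$ is $D$-finite by \eqref{eq:eta}, so the subspaces $\mc U_N$ decrease. As $\mc U$ is finite-dimensional, it is enough to show that their intersection is zero.

We first note that $\eta^{-2}$ is not $D$-finite. By a theorem of Harris and Sibuya \cite{HS}, if $y$ and $1/y$ are both $D$-finite then $y'/y$ is algebraic over $\C(J)$. For $y=\eta^2$ this would contradict the algebraic independence of $E_2,E_4,E_6$.

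Let $u\in\bigcap_N\mc U_N$ and $G=q^\lambda u$. Embed the differential field generated by $\eta^2$ and $G$ in a Picard--Vessiot extension $\mc L$ of $\C(J)$. The $D$-finite elements of $\mc L$ form its Picard--Vessiot ring $\mc S$ \cite[Corollary 1.38]{PS}, which is a finitely generated domain over $\C(J)$. The element $\eta^2$ is not a unit of $\mc S$, and $G\in\bigcap_N\eta^{2N}\mc S$. Krull's intersection theorem gives $G=0$.
\end{proof}

\begin{lem}\label{lem:gap}
There is an integer $b_0$ with the following property. Let $u_1,\dots,u_n\in\mc U$ be nonzero, with $n\geq1$, and let $g_1,\dots,g_n$ be nonzero modular forms whose weights differ pairwise by more than $b_0$. Then $\sum g_iu_i\neq0$.
\end{lem}
\begin{proof}
The graded polynomial ring $\mc M$ embeds in $\C[[q]]$. So $\mc M\mc U$ is a finitely generated torsion-free $\mc M$-module, and it embeds in some $\mc M^l$. Choose $b_0$ so that the image of $\mc U$ involves only weights between $0$ and $b_0$.

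Suppose that $g_1$ has the largest weight, say $w$. The image of $g_1u_1$ is nonzero and involves only weights $\geq w$. The images of the other terms involve only weights $<w$.
\end{proof}

\subsection{The family at infinity}
Consider the Rees algebra
\[
\mc A=\bigoplus_{N\geq0}\rho(A_N)\hbar^N\subset\operatorname{End}_K(E)[\hbar].
\]
It is a finitely generated prime algebra with a polynomial identity. It is Noetherian, since it is nonnegatively graded and $\mc A/\hbar\mc A$ is a quotient of $R_V$.

Let $\mc C\subset F[\hbar]$ be the graded algebra generated by the traces of the elements of $\mc A$. By \cite[Proposition 13.9.11]{MR}, $\mc C$ is finitely generated and $\mc A\mc C$ is a finitely generated $\mc A$-module. The fraction field of $\mc C$ is $F(\hbar)$, so $\dim\mc C=d+1$.

Let $\mathfrak p$ be a minimal prime over $\hbar$ in the normalization of $\mc C$. It is homogeneous of height one, and $\mc C/(\mathfrak p\cap\mc C)$ has dimension $d$. Normalize the valuation at $\mathfrak p$ so that $\hbar$ has value $1$, and let $\deg$ be the negative of its restriction to $F$. Then
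\begin{equation}\label{eq:deg}
\deg\tr\rho(a)\leq N\qquad(a\in A_N).
\end{equation}
Since $d\geq1$, some $x\hbar^N\in\mc C$ with $N>0$ lies outside $\mathfrak p$, and then $\deg x=N$.

Extend $\deg$ to $K$. After a finite extension we can choose $\Lambda\in K$ with $\deg\Lambda=1$. Let $\mc O=\{x\in K\mid\deg x\leq0\}$, a discrete valuation ring, and let $\Bbbk$ be its residue field. The homomorphism
\begin{equation}\label{eq:Cbar}
\mc C\longrightarrow\Bbbk[t],\qquad x\hbar^N\longmapsto(\text{residue of }\Lambda^{-N}x)\,t^N,
\end{equation}
has kernel $\mathfrak p\cap\mc C$, so its image has dimension $d$.

The $\mc O$-algebra $B=\sum_N\mc O\Lambda^{-N}\rho(A_N)$ spans $\operatorname{End}_K(E)$, and its traces lie in $\mc O$ by \eqref{eq:deg}. Since the trace form is nondegenerate, $B$ is a finitely generated $\mc O$-module. It therefore preserves a lattice $\mc E\subset E$.

The operators $\Lambda^{-N}\rho(a)$, $a\in A_N$, induce an action of $\gr(A/P)$ on $\bar{\mc E}=\mc E\otimes_{\mc O}\Bbbk$, and hence an action of $R_V$. After a further finite extension, the joint eigenvalues of this action are distinct points
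\[
x_1,\dots,x_l\in X_P(\Bbbk),
\]
with multiplicities $m_1,\dots,m_l>0$. Now $\bar\omega(x_1)$ is the residue of $\Lambda^{-2}\mathsf h$. So the hypothesis of Theorem \ref{Th:growth} gives
\begin{equation}\label{eq:sub}
\deg\mathsf h<2 .
\end{equation}

Define a $\C$-linear map $\tau\colon R_V\to\Bbbk$ by $\tau(f)=\sum_im_if(x_i)$.

\begin{lem}\label{lem:count}
There is $\varepsilon>0$ such that $\sum_{N\leq L}\dim_\C\tau((R_V)_N)\geq\varepsilon L^d$ for all large $L$.
\end{lem}
\begin{proof}
Let $S\subset\Bbbk[t]$ be the graded algebra whose component of degree $N$ is $\{f(x_1)t^N\mid f\in(R_V)_N\}$.

Let $y\in\mc C$ be homogeneous. Since $\mc A\mc C$ is a Noetherian $\mc A$-module, there is a homogeneous relation $y^n=\sum_{j<n}a_jy^j$ with $a_j\in\mc A$. Substitute $\hbar=\Lambda^{-1}$ and apply the relation to a joint eigenvector in $\bar{\mc E}$ with eigenvalue $x_1$. This shows that the image of \eqref{eq:Cbar} is integral over $S$. Hence $\dim S\geq d$, and $\sum_{N\leq L}\dim S_N$ is at least a positive constant times $L^d$.

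Distinct characters are linearly independent. So there are homogeneous elements $f_1,\dots,f_l\in R_V$, of degrees $e_1,\dots,e_l$, such that the matrix $(f_j(x_i))$ is invertible. If $\tau(ff_j)=0$ for all $j$, then $f(x_1)=0$. Therefore
\[
\dim S_N\leq\sum_j\dim\tau((R_V)_{N+e_j}),
\]
and the lemma follows.
\end{proof}

\subsection{Leading terms of trace functions}
\begin{lem}\label{lem:trace}
Each $M_n$ is finite-dimensional. There are $\chi_1,\dots,\chi_l\in\Z[[q]]$, with $\chi_i(0)=m_i$, such that for every $v\in V_{[N]}$ the series $\Lambda^{-N}F_v$ lies in $\mc O[[q]]$ and has residue
\[
\sum_{i=1}^l\bar v(x_i)\,\chi_i .
\]
\end{lem}
\begin{proof}
For $a\in V_\Delta$ put $\hat a_n=\Lambda^{-\Delta}a_n$. For homogeneous $a,b$, the commutator formula reads
\begin{equation}\label{eq:comm}
[\hat a_m,\hat b_n]=\sum_{j\geq0}\binom{m+\Delta_a-1}{j}\Lambda^{-j-1}\,\widehat{(a_{(j)}b)}_{m+n}.
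\end{equation}
For $j\geq1$, the operator $\widehat{(a_{(-j)}b)}_n$ is $\Lambda^{1-j}$ times a locally finite sum, with integer coefficients, of products of $\hat a_i$ and $\hat b_{n-i}$. For $j=1$ each index $i$ occurs once, with coefficient $1$.

Let $\mc N=\bigoplus\mc N_n\subset M$ be the $\mc O$-submodule generated by $\mc E$ under all the $\hat a_n$. Fix homogeneous strong generators $a^1,\dots,a^p$ of $V$. Call \emph{mass} of a monomial in their modes the sum of the weights of the generators occurring in it.

By the preceding paragraph, each $\hat a_n$ with $a\in V_\Delta$ is a locally finite $\mc O$-combination of monomials in the $\hat a^i_m$ of mass at most $\Delta$. By \eqref{eq:comm}, the factors of such a monomial can be reordered modulo monomials of smaller mass. The positive modes annihilate $\mc E$ and the zero modes preserve it. Induction on the mass now shows that $\mc N$ is spanned by the spaces
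\begin{equation}\label{eq:span}
\hat a^{i_1}_{-n_1}\cdots\hat a^{i_k}_{-n_k}\,\mc E,\qquad n_1,\dots,n_k>0 .
\end{equation}
Thus $\mc N_0=\mc E$, and $\mc N_n$ is a finitely generated $\mc O$-module spanning $M_n$, that is, a lattice.

On $\bar{\mc N}=\mc N\otimes_{\mc O}\Bbbk$ all the operators $\hat a_n$ commute, by \eqref{eq:comm}. Those with $n>0$ annihilate $\bar{\mc E}$, so they vanish on $\bar{\mc N}$. Consequently, on $\bar{\mc N}$,
\[
\widehat{(a_{(-1)}b)}_0=\hat a_0\hat b_0,\qquad\widehat{(a_{(-2)}b)}_0=0 .
\]
So $\bar a\mapsto\hat a_0$ makes each $\bar{\mc N}_n$ an $R_V$-module.

By \eqref{eq:span} and commutativity, this module is a quotient of a direct sum of copies of $\bar{\mc E}$. Its joint eigenvalues are therefore among the $x_i$. Let $m_{i,n}$ be the multiplicity of $x_i$ in it, and put $\chi_i=\sum_nm_{i,n}q^n$. For $v\in V_{[N]}$, the operator $\Lambda^{-N}o(v)$ preserves $\mc N_n$ and acts on $\bar{\mc N}_n$ as $\bar v$. Taking traces proves the lemma.
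\end{proof}

From now on $\mc U$ is the complex span of $\chi_1,\dots,\chi_l$.

Choose a valuation of $\Bbbk$ which is trivial on $\C$ and has residue field $\C$. Composing it with $\deg$ gives a valuation of $K$ with residue field $\C$, which we write multiplicatively as $|\cdot|$. If $\deg x<\deg y$, then $|x|<|y|$. We write $o(1)$ for any series in $K[[q]]$ all of whose coefficients satisfy $|\cdot|<1$.

\begin{prop}\label{prop:vectors}
There are vectors $v_\alpha\in V_{[N_\alpha]}$, elements $t_\alpha\in K^\times$ and nonzero series $u_\alpha\in\mc U$ such that:
\begin{enumerate}
\item $F_{v_\alpha}=t_\alpha(u_\alpha+o(1))$ and $\deg t_\alpha=N_\alpha$;
\item the values $|t_\alpha|$ are pairwise distinct;
\item the number of $\alpha$ with $N_\alpha\leq L$ is finite, and is at least $\varepsilon L^d$ for some $\varepsilon>0$ and all large $L$.
\end{enumerate}
\end{prop}
\begin{proof}
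The residues of the series $\Lambda^{-N}F_v$, $v\in V_{[N]}$, form a finite-dimensional complex subspace $W_N$ of $\Bbbk\otimes_\C\mc U$. The constant term of the residue is $\tau(\bar v)$, so $\dim W_N\geq\dim\tau((R_V)_N)$.

Fix a basis of $\mc U$, and measure an element of $\Bbbk\otimes\mc U$ by the largest value of its coordinates. Since the residue field is $\C$, each graded piece of the resulting filtration of $W_N$ embeds in $\mc U$. So the nonzero elements of $W_N$ take at least $\dim W_N/\dim\mc U$ different values.

For each $N$ and each such value, choose one vector $v_\alpha\in V_{[N]}$ realizing it. Let $t_\alpha$ be $\Lambda^N$ times a lift of a largest coordinate. Then (1) and (2) hold, and (3) follows from Lemma \ref{lem:count}.
\end{proof}

\subsection{Use of the Serre derivative}
\begin{prop}\label{prop:indep}
There are integers $N_0$ and $b\geq1$ with the following property. For every $L$, a relation
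\begin{equation}\label{eq:rel}
\sum_{\alpha\colon N_\alpha\geq N_0}\ \sum_{j\in b\Z_{\geq0}}g_{\alpha,j}\,\partial^jZ(v_\alpha)=0,\qquad g_{\alpha,j}\in\mc M_{L-N_\alpha-2j},
\end{equation}
implies that all the $g_{\alpha,j}$ are zero.
\end{prop}
\begin{proof}
We distinguish two cases.

\smallskip
$\ast$ Assume that $|\mathsf h|\leq1$. Let $\lambda\in\C$ be the residue of $\mathsf h-c/24$. Take $b=1$, and take $N_0$ from Lemma \ref{lem:mlde}. Put $D_\alpha=\sum_jg_{\alpha,j}\partial^j$. Then
\[
D_\alpha Z(v_\alpha)=q^{\mathsf h-c/24}\,t_\alpha\bigl(q^{-\lambda}D_\alpha(q^\lambda u_\alpha)+o(1)\bigr).
\]
If some $D_\alpha$ is nonzero, choose among these the unique one with $|t_\alpha|$ maximal. Dividing \eqref{eq:rel} by $t_\alpha$ and taking residues gives $D_\alpha(q^\lambda u_\alpha)=0$. This contradicts Lemma \ref{lem:mlde}.

\smallskip
$\ast$ Assume that $|\mathsf h|>1$. Put $\delta=\deg\mathsf h$, so that $0\leq\delta<2$ by \eqref{eq:sub}. Take $N_0=0$, and take $b$ with $(2-\delta)b>b_0$, where $b_0$ is given by Lemma \ref{lem:gap}. In this case
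\[
g_{\alpha,j}\,\partial^jZ(v_\alpha)=q^{\mathsf h-c/24}\,t_\alpha\mathsf h^j\bigl(g_{\alpha,j}u_\alpha+o(1)\bigr).
\]
Suppose that some $g_{\alpha,j}$ is nonzero. Among the pairs $(\alpha,j)$ with $g_{\alpha,j}\ne0$, let $\Sigma$ be the set of those for which $|t_\alpha\mathsf h^j|$ is maximal. The leading term of \eqref{eq:rel} is a relation
\begin{equation}\label{eq:lead}
\sum_{(\alpha,j)\in\Sigma}c_{\alpha,j}\,g_{\alpha,j}u_\alpha=0,\qquad c_{\alpha,j}\in\C^\times .
\end{equation}

The values $|t_\alpha|$ are distinct, so different pairs in $\Sigma$ have different $j$. Also, $\deg(t_\alpha\mathsf h^j)=N_\alpha+\delta j$ takes a single value $\mu$ on $\Sigma$. The weight of $g_{\alpha,j}$ is thus
\[
L-N_\alpha-2j=L-\mu-(2-\delta)j .
\]
These weights differ pairwise by at least $(2-\delta)b>b_0$. Hence \eqref{eq:lead} contradicts Lemma \ref{lem:gap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:growth}]
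Let $L$ be large. By Proposition \ref{prop:vectors}, the number of $\alpha$ with $N_0\leq N_\alpha\leq L/2$ is at least a positive constant times $L^d$. For each of them, let $L_\alpha\in\{L,L+1\}$ have the same parity as $N_\alpha$.

Let $j$ run through the multiples of $b$ between $0$ and $L/8$. The weight $L_\alpha-N_\alpha-2j$ is even and at least $L/4$, so the space of modular forms of this weight has dimension at least $L/48-1$. Let $g$ run through a basis of this space.

By \eqref{eq:inZ}, the series $g\,\partial^jZ(v_\alpha)$ lies in $\mc Z_{L_\alpha}$. By Proposition \ref{prop:indep}, those with a given value of $L_\alpha$ are linearly independent. Their total number is at least a positive constant times $L^{d+2}$. This proves \eqref{eq:goal}, and with it Theorems \ref{Th:growth} and \ref{Th:main}.
\end{proof}

\subsection{Remarks}\label{sub:remarks}
The exponent in Theorem \ref{Th:growth} is optimal. Take the Heisenberg vertex algebra of rank two and the Fock modules whose momenta lie on an isotropic line. Then $d=1$, the conformal weight is zero on the family, and $h_V(L)\sim L^2/2$.

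There is an elementary argument for elements which are Poisson central in $R_V$ itself. If $f\in V_\Delta$, $\Delta>0$, has central image, then $f_{(1)}$ induces a derivation of $R_V$ sending $\bar\omega$ to $\Delta\bar f$. So $\bar f$ is nilpotent whenever $\bar\omega$ is. This argument does not apply to a function which is central only on the reduced variety, because $f_{(1)}$ then need not preserve $C_2(V)$. The proof above makes no assumption on the nilradical of $R_V$.

Our method sees only those directions in $X_V$ which are accounted for by modules with top spaces of bounded dimension. It gives no information on infinite families of symplectic leaves that are stable under dilations. It also leaves open whether \eqref{eq:null} implies a modular linear differential equation for arbitrary $V$.

\section{Lisse vertex algebras and proof of Theorem \ref{Th:cor}}\label{sec:cor}

We use two known results.

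\begin{theorem}[{\cite{SSW}}]\label{Th:SSW}
A finitely generated algebra of Gelfand--Kirillov dimension one satisfies a polynomial identity.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1]{ZC}}]\label{Th:ZC}
Let $V$ be a simple, finitely strongly generated vertex operator algebra of CFT type. Then $A(V)$ is finite-dimensional if and only if $V$ is lisse.
\end{theorem}

The Gelfand--Kirillov dimension of a finitely generated $A$-module is the dimension of the support of its associated graded module over $R_V$. So for every ideal $I$ of $A$, the dimension $\GK A/I$ is the maximum of $\GK A/P$ over the finitely many minimal primes $P$ containing $I$.

\begin{proof}[Proof of Theorem \ref{Th:cor}]
Since $\bar\omega$ is nilpotent, it vanishes on the asymptotic cone of every family.

(1) Suppose that $A$ has infinitely many simple modules of dimension $r$, and let $I$ be the intersection of their annihilators. Then $A/I$ is infinite-dimensional and satisfies the identities of $r\times r$ matrices. Some minimal prime over $I$ is therefore a family of dimension $d\geq1$. Theorem \ref{Th:growth} gives $h_V(L)\geq\varepsilon L^2$, contrary to the hypothesis.

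(2) Some minimal prime of $A$ is a family of dimension $\GK A=\dim X_V$. By Theorem \ref{Th:main} this dimension is zero, so $V$ is lisse.

(3) Suppose that $V$ is not lisse. By Theorem \ref{Th:ZC}, $A$ is infinite-dimensional. Hence $1\leq\GK A\leq\dim X_V\leq1$. By Theorem \ref{Th:SSW}, $A$ satisfies a polynomial identity. Part (2) now shows that $V$ is lisse, a contradiction.
\end{proof}

\end{document}
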